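\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Chaplygin flow past a $\Lambda$-shaped wing]{A short existence proof for supersonic Chaplygin flow past a conical wing with $\Lambda$-shaped cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Long and Yuan proved that supersonic flow of a Chaplygin gas past a conical wing with $\Lambda$-shaped cross sections has a piecewise smooth self-similar solution with an attached shock. We give a simpler proof, for the same angles and with the same regularity. One geometric lemma produces both the attached and the reflected shock. Inside the Mach cone, the necessary bounds hold for every linear elliptic equation without lower-order terms. This allows us to reduce the degenerate mixed problem to linear Dirichlet problems and a fixed point theorem, without the continuity method or any theory of domains with corners.
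\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A waverider is a wing that keeps its bow shock attached along the leading edges. The simplest example is Nonweiler's caret wing \cite{Non}, a cone over a $\Lambda$-shaped curve, and K\"uchemann \cite{Kuc} conjectured how the flow beneath such a wing changes with the anhedral angle. Han, Long and Yuan \cite{HLY} recently constructed this flow for a Chaplygin gas. The purpose of this paper is to give a simpler proof of their theorem.

The core of the problem is a degenerate elliptic equation inside the Mach cone of the apex. Dirichlet problems of this kind were solved by Serre \cite{S09,S11}, and problems with walls were studied by Chen and Qu \cite{CQ}. Long and Yi \cite{LY} treated the flat delta wing, and Long \cite{Long} a wing with a detached shock. The proof in \cite{HLY} follows the scheme of \cite{LY}: one parameter perturbs the boundary data, a second deforms the equation, and the continuity method is applied. It uses a nonlinear comparison principle, two changes of the unknown, the inversion of a linearized mixed problem with data in a H\"older space of negative order, and Lieberman's estimates \cite{Lie} at the corner between the wing and the symmetry plane.

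We need none of these tools. The bounds that make the equation elliptic turn out to hold for \emph{every} linear elliptic equation $\sum A_{ij}\partial_{ij}u=0$, with constants independent of the coefficients. We may therefore replace the equation by Laplace's equation near the corner and near the degenerate boundary. A reflection and a power map then turn the mixed problem into an ordinary Dirichlet problem, and a fixed point argument gives the solution.

Several ingredients are borrowed. The wave patterns and the reduction to Problem B below are those of \cite{HLY}, and they rest on Serre's observation that shocks are tangent to the sonic curves on both sides. Comparison with affine functions, a maximum principle for the gradient, and reflection across the walls all appear in \cite{LY,HLY}, in the line of work begun in \cite{S09}. Combining coefficient-free gradient bounds with a fixed point theorem is the classical method for Dirichlet problems in two variables; see \cite{Nir} and \cite[Chapter 12]{GT}. Gradient estimates at planar corners, more general than the one we prove, can be found in \cite{Lie} and \cite[Section 5.1]{EL}.

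We now state the problem. For a sweep angle $\sigma\in(0,\pi/2)$ and an anhedral angle $\beta\in[0,\pi/2)$, the wing is
\[
\mathcal W^\beta_\sigma=\{x_1=-|x_2|\tan\beta,\ |x_2|<x_3\cot\sigma\cos\beta,\ x_3>0\}.
\]
The gas has pressure $p=a^2(1/\rho_*-1/\rho)$ and sound speed $c=a/\rho$. The incoming flow has density $\rho_\infty$, speed $q_\infty>c_\infty$, and velocity
\[
\bm v_\infty=(v_{1\infty},0,v_{3\infty})=q_\infty(\sin\alpha,0,\cos\alpha),
\]
where $\alpha$ is the attack angle. We scale velocities so that $q_\infty^2-c_\infty^2=1$. Conservation of mass and Bernoulli's law for the potential $\Phi$ then read
\begin{equation}\label{euler}
\operatorname{div}(\rho\nabla\Phi)=0,\qquad \rho=a/c,\qquad c^2=|\nabla\Phi|^2-1 .
\end{equation}
If $x_1=s(x_2,x_3)$ is the attached shock, symmetry lets us work in
\[
\mathcal R=\{s(x_2,x_3)<x_1<-x_2\tan\beta,\ x_2>0,\ x_3>0\}.
\]

\begin{center}
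\fbox{\parbox{0.9\linewidth}{\textbf{Problem A.} Solve \eqref{euler} in $\mathcal R$, with $\Phi=\bm v_\infty\cdot\bm x$ on the shock, and with zero normal derivative of $\Phi$ on the wing and on $\{x_2=0\}$.}}
\end{center}

As in \cite{HLY}, a piecewise smooth solution is a continuous potential that solves \eqref{euler} classically in finitely many regions, which are separated from each other and from the incoming flow by planar shocks and by Mach cones of the adjacent uniform states.

\begin{theorem}[Han, Long and Yuan]\label{main}
Let the incoming flow be supersonic, and let
\[
0<\alpha<\alpha_0:=\arcsin(c_\infty/q_\infty),\qquad 0<\sigma\le\sigma_0:=\arcsin(1/v_{3\infty}).
\]
Let $\beta_0\in(0,\pi/2)$ be the unique root of \eqref{beta0} below. Then Problem A has a piecewise smooth solution for every $\beta\in[0,\beta_0]$.
\end{theorem}

\begin{remark}
The three critical angles are those of \cite{HLY}; for $\beta_0$ this is checked in Remark \ref{same}. The condition $\alpha<\alpha_0$ is equivalent to $v_{3\infty}>1$. The case $\beta=0$, which \cite{HLY} takes from \cite{LY}, is included in our proof. The only results we quote are the textbook facts in Appendix \ref{app}.
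\end{remark}

The paper is arranged as follows. Section \ref{sec2} constructs the shocks and the uniform states, and reduces Problem A to Problem B. Section \ref{sec3} solves Problem B and completes the proof. Section \ref{sec4} is a supplement, in which we verify the Rankine--Hugoniot condition on the curved interfaces.

\section{The flow outside the Mach cone and the shock structures}\label{sec2}

We look for $\Phi=x_3\phi(\xi)$, where $\xi=(x_1/x_3,x_2/x_3)$, and we write
\[
g(\xi)=\sqrt{1+|\xi|^2}.
\]
In the $\xi$-plane the wing and the symmetry plane lie along the rays spanned by $t_w=(-\sin\beta,\cos\beta)$ and $t_{sy}=(-1,0)$. These two \emph{walls} bound a closed wedge $W$ with vertex $O$ and opening $\omega=\pi/2-\beta$. The slip conditions become $\partial_\nu\phi=0$, where $\nu$ is the outer normal of $W$. The leading edge is the point $P_5=\cot\sigma\,t_w$. (Points are numbered as in \cite{HLY}.) We use polar coordinates $(r,\theta)$ in which $W=\{0\le\theta\le\omega\}$.

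\subsection{Uniform states}
A \emph{state} is a constant velocity $\bm v=(\bar v,v_3)\in\R^2\times\R$ with $|\bm v|>1$. Its sound speed is $c_v=(|\bm v|^2-1)^{1/2}$ and its potential is $\phi_v=\bar v\cdot\xi+v_3$. Its Mach cone is represented by the curve $\C_v=\{\phi_v=g\}$, which bounds $E_v=\{\phi_v>g\}$. Since $\D^2g>0$, the set $E_v$ is convex and $\C_v$ has positive curvature. An outer normal at $Q\in\C_v$ is
\[
N(Q)=Q/g(Q)-\bar v .
\]

Let $\bm p$ and $\bm n$ be orthogonal unit vectors in $\R^3$. The states
\begin{equation}\label{polar}
\bm v=\bm p+c\,\bm n,\qquad c>0,
\end{equation}
have sound speed $c$, the same potential on the plane $\bm n^\perp$, and the same mass flux $\rho\,\bm v\cdot\bm n=a$. Hence any two of them are joined by a shock along the line $S=\{\bm n\cdot(\xi,1)=0\}$. Because $\bm p\cdot(\xi,1)\le g$, all their sets $E_v$ lie in the half-plane $\bm n\cdot(\xi,1)>0$. If $\bm p=(P,1)/g(P)$, then all the curves $\C_v$ are tangent to $S$ at $P$. A given state $\bm v$ can be written in the form \eqref{polar} with any unit $\bm n$ such that $\bm v\cdot\bm n=c_v$, or with any unit $\bm p$ such that $\bm v\cdot\bm p=1$.

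\subsection{Structures of shocks}
The next lemma describes a flow that runs along one wall and is turned by the other.

\begin{lemma}\label{turn}
Let $\{t_1,t_2\}=\{t_w,t_{sy}\}$. Let $\bm v$ be a state with $v_3>1$ and $\bar v=-kt_1$, $k>0$. Suppose that $Z=zt_2$, $z>0$, satisfies
\begin{equation}\label{cond}
\sqrt{1+z^2\cos^2\omega}\le\phi_v(Z)<\sqrt{1+z^2}.
\end{equation}
Then there are a point $P\in\C_v\cap W$ and a state $\bm v^*$ with $\bar v^*$ parallel to $t_2$ such that:
\begin{itemize}
\item[(i)] the line $ZP$ is a shock between $\bm v$ and $\bm v^*$, tangent to $\C_v$ and $\C_{v^*}$ at $P$;
\item[(ii)] the arc of $\C_v$ from the wall $t_1$ to $P$ is continued by an arc of $\C_{v^*}$, which runs in the triangle $OPZ$ to the wall $t_2$. Together they form a $C^1$ graph $r=R(\theta)$ orthogonal to both walls.
\end{itemize}
If equality holds in \eqref{cond}, then $P$ lies on the wall $t_1$.
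\end{lemma}

\begin{proof}
Since $\omega\le\pi/2$, the function $\phi_v-g$ decreases along each ray of $W$, with negative derivative, from $v_3-1>0$ to $-\infty$. So $\C_v\cap W$ is a polar graph joining two points $r_1t_1$ and $r_2t_2$, and it is orthogonal to the first wall. As $\phi_v(Z)=\phi_v(z\cos\omega\,t_1)$, condition \eqref{cond} says that $z\cos\omega\le r_1$ and $r_2<z$. Therefore $N(Q)\cdot(Z-Q)$ is nonpositive at $Q=r_1t_1$ and positive at $Q=r_2t_2$. It vanishes at some point $P\ne r_2t_2$ of the arc, and in the case of equality we take $P=r_1t_1$. The tangent to $\C_v$ at $P$ passes through $Z$.

Let $\nu_2$ be the outer normal of the second wall. Then $P\cdot\nu_2<0<\bar v\cdot\nu_2$. So the open segment from $\bm p=(P,1)/g(P)$ to $\bm v$ contains a state $\bm v^*$ with $\bar v^*\cdot\nu_2=0$. By \eqref{polar}, this proves (i).

Use the coordinates $X=\xi\cdot t_2$ and $Y=-\xi\cdot\nu_2$, so that $X_P\ge0$ and $Y_P>0$. The convex set $E_{v^*}$ is symmetric in $Y$. Its outer normal $N(P)$ at $P$ has positive $X$-component, because $N(P)\cdot Z=N(P)\cdot P>0$. Hence the right-hand boundary of $E_{v^*}$ over $|Y|\le Y_P$ is the graph $X=f(Y)$ of a smooth, even, strictly concave function with $f(Y_P)=X_P$. Its upper half lies between the line $X=X_P$ and the tangent $ZP$, hence in the triangle $OPZ$. It is orthogonal to the wall $Y=0$, and it is transversal to the rays from $O$ because $f-Yf'\ge f(0)>0$. This proves (ii).
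\end{proof}

We now define the critical angles. In the rest of this subsection, $v_1,v_3,c$ stand for $v_{1\infty},v_{3\infty},c_\infty$, and $z=\cot\sigma$. For $\beta\in[0,\pi/2]$ let $y_\beta$ be the positive root of
\[
v_3-v_1y=\sqrt{1+y^2\sin^2\beta}.
\]
It is continuous and strictly decreasing in $\beta$. Put $r_\infty=y_{\pi/2}$, so that the Mach curve $\C_\infty$ of the incoming flow meets the symmetry wall at $P_2=r_\infty t_{sy}$. We have $z>r_\infty$, because $\sqrt{1+z^2}=1/\sin\sigma\ge v_3>\sqrt{1+r_\infty^2}$. Set $\beta_c=\arcsin(r_\infty/z)$, and consider the equation
\begin{equation}\label{beta0}
\cot\sigma\,\sin\beta=y_\beta\bigl(1+c_\infty^{-1}\cot\sigma\cos^2\beta\bigr).
\end{equation}
Its left side increases with $\beta$ and its right side decreases. The left side is the smaller one at $\beta_c$ and the larger one at $\pi/2$. So there is exactly one root $\beta_0$, and $\beta_c<\beta_0<\pi/2$.

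\begin{proposition}\label{pattern}
Let $\beta\in[0,\beta_0]$. There is a shock attached at $P_5$, and the region $U\subset W$ behind it contains a domain
\[
\Omega=\{0<\theta<\omega,\ 0<r<R(\theta)\}
\]
with the following properties. The set $U\setminus\overline\Omega$ is filled by at most two uniform states, which satisfy the shock and slip conditions. The closed arc $\Gamma=\{r=R(\theta)\}$ is $C^1$. It consists of one or two arcs of the Mach curves of the states adjacent to it from outside, possibly including $\bm v_\infty$, and their outer normals point out of $\Omega$. It is orthogonal to both walls, except that for $(\beta,\sigma)=(0,\sigma_0)$ it meets the wing at an acute interior angle.
\end{proposition}

\begin{proof}
\emph{Case 1: $\beta\le\beta_c$ and $(\beta,\sigma)\neq(0,\sigma_0)$.} Apply Lemma \ref{turn} with $\bm v=\bm v_\infty$, $t_1=t_{sy}$ and $Z=P_5$. Here $\phi_\infty(P_5)=v_3-v_1z\sin\beta$. The first inequality in \eqref{cond} is equivalent to $\beta\le\beta_c$, and the second follows from $v_3\le1/\sin\sigma$. Write $P_1=P$ and $\bm v_\sigma=\bm v^*$, and let $\Gamma$ be the curve in (ii). The attached shock is the segment $P_5P_1$ followed by the arc $P_1P_2$ of $\C_\infty$. The state between $P_5P_1$ and $\Gamma$ is $\bm v_\sigma$.

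\emph{Case 2: $(\beta,\sigma)=(0,\sigma_0)$.} Now $P_5\in\C_\infty$. The shock is $\Gamma=\C_\infty\cap W$, and $U=\Omega$. The angle at $P_5$ is acute because $N(P_5)\cdot\nu=-v_1<0$.

\emph{Case 3: $\beta_c<\beta\le\beta_0$.} On $[r_\infty,y_\beta]$ the function
\[
\tau(y)=c^{-1}\sqrt{1+y^2-(v_3-v_1y)^2}
\]
increases from $0$ to $c^{-1}y_\beta\cos\beta$. By the definitions of $\beta_c$ and $\beta_0$, there is a unique $y\in(r_\infty,y_\beta]$ such that
\[
y+z\tau(y)\cos\beta=z\sin\beta,
\]
and $y=y_\beta$ only when $\beta=\beta_0$. Write $\tau=\tau(y)$. The line $S=\{\xi_1+\tau\xi_2+y=0\}$ passes through $P_5$ and $P_6=y\,t_{sy}$. Since $v_1^2+v_3^2=1+c^2$,
\[
(v_1+v_3y)^2=(1+c^2)(1+y^2)-(v_3-v_1y)^2=c^2(1+\tau^2+y^2).
\]
Thus the unit vector $\bm n$ in the direction $(1,\tau,y)$ satisfies $\bm v_\infty\cdot\bm n=c$, and $\bm v_\infty=\bm p+c\,\bm n$ as in \eqref{polar}. Define
\[
\bm v_\sigma=\bm v_\infty-\frac{v_1\cos\beta}{\cos\beta+\tau\sin\beta}\,(1,\tau,y)=:\bm p+c_\sigma\bm n .
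\]
Then $\bar v_\sigma=-kt_w$ with $k=v_1\tau/(\cos\beta+\tau\sin\beta)>0$. Its potential $\phi_\sigma$ satisfies $\phi_\sigma(P_6)=v_3-v_1y$, so $r_\infty<y\le y_\beta$ gives
\begin{equation}\label{cond2}
\sqrt{1+y^2\sin^2\beta}\le\phi_\sigma(P_6)<\sqrt{1+y^2}.
\end{equation}
In particular $v_{3\sigma}=\phi_\sigma(P_6)+ky\sin\beta>1$. As $p_3\le1$ and $n_3>0$, this forces $c_\sigma>0$. Hence $P_5P_6$ is a shock between $\bm v_\infty$ and $\bm v_\sigma$. We take it as the attached shock, so that $U$ is the triangle $OP_5P_6$, whose closure contains $\overline{E_{v_\sigma}}\cap W$.

By \eqref{cond2}, Lemma \ref{turn} applies with $\bm v=\bm v_\sigma$, $t_1=t_w$ and $Z=P_6$. It gives a point $P_R\in\overline U$, a reflected shock $P_6P_R$, a state $\bm v_R$ and the curve $\Gamma$. The state between $P_6P_R$, $\Gamma$ and the symmetry wall is $\bm v_R$. In the rest of $U\setminus\overline\Omega$ it is $\bm v_\sigma$.
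\end{proof}

\begin{remark}\label{same}
Let $P_4$ be the point where the Mach curve of $\bm v_\sigma$ meets the wing. The first inequality in \eqref{cond2} says that $|OP_6|\sin\beta\le|OP_4|$, and equality holds only for $\beta=\beta_0$. So $\beta_0$ is the smallest $\beta>\beta_c$ with $\sin\beta=|OP_4|/|OP_6|$, which is its definition in \cite{HLY}. For $\beta=\beta_c$ we have $P_1=P_2$ and the attached shock is planar; this is Nonweiler's configuration.
\end{remark}

\subsection{Reduction of Problem A}
Write $A:\D^2\phi=\sum A_{ij}\partial_{ij}\phi$. In conical coordinates \eqref{euler} becomes
\begin{equation}\label{eq}
\mathcal A(\xi,\phi,\D\phi):\D^2\phi=0,\qquad \mathcal A=c^2(I+\xi\otimes\xi)-V\otimes V,
\end{equation}
where $V=\D\phi-(\phi-\xi\cdot\D\phi)\xi$ and $c^2=|\D\phi|^2+(\phi-\xi\cdot\D\phi)^2-1$. The equation is invariant under rotations and reflections that fix $O$. A direct computation gives
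\[
V\cdot(I+\xi\otimes\xi)^{-1}V=|V|^2-(V\cdot\xi)^2/g^2=c^2+1-\phi^2/g^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{ell}
\mathcal A(\xi,\phi,\D\phi)\ge(\phi^2/g^2-1)\,I\qquad\text{whenever }\phi>g .
\end{equation}
The uniform potentials adjacent to $\Gamma$ equal $g$ there. By Proposition \ref{pattern}, it therefore remains to solve the following problem.

\begin{center}
\fbox{\parbox{0.9\linewidth}{\textbf{Problem B.} Solve \eqref{eq} in $\Omega$, with $\phi=g$ on $\Gamma$ and $\partial_\nu\phi=0$ on the two walls.}}
\end{center}

\begin{theorem}\label{thmB}
For every $\beta\in[0,\beta_0]$ there are $\kappa\in(0,1)$ and a solution
\[
\phi\in\mathrm{Lip}(\overline\Omega)\cap C^{1,\kappa}_{\rm loc}(\overline\Omega\setminus\Gamma)\cap C^\infty\bigl(\overline\Omega\setminus(\Gamma\cup\{O\})\bigr)
\]
of Problem B such that $\phi>g$ in $\overline\Omega\setminus\Gamma$.
\end{theorem}

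\section{The flow inside the Mach cone}\label{sec3}

We first remove the walls. Extend $R$ to an even function of $\theta\in\R/2\omega\mathbb Z$, and let
\[
M=\{0\le r<R(\theta)\},\qquad M^*=M\setminus\{O\}.
\]
Thus $M$ is a flat cone made of two copies of $\Omega$ glued along the walls. We still write $\Gamma$ for its boundary. Functions on $\overline\Omega$ are identified with functions on $\overline M$ that are even in $\theta$. The local Cartesian coordinates $(r\cos\theta,r\sin\theta)$ on $M^*$ differ by rotations, so \eqref{eq} makes sense on $M^*$. An even function in $C^1(M^*)$ satisfies both slip conditions.

\subsection{Lipschitz estimate}

\begin{lemma}\label{bar}
There are a strictly convex function $\phi^-\in C^1(\overline\Omega)$ and a strictly concave function $\phi^+\in C^1(\overline\Omega)$ such that
\begin{gather*}
\phi^\pm=g\ \text{ on }\Gamma,\qquad \phi^->g\ \text{ in }\overline\Omega\setminus\Gamma,\\
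\D\phi^\pm(O)=0,\qquad \partial_\nu\phi^-\le0\le\partial_\nu\phi^+\ \text{ on the walls}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $b=1/R$ and $\mu=r\,b(\theta)$. On each arc of $\Gamma$ the curvature is positive, which means that $b+b''>0$. The function $\mu^2$ is $C^1$, and its Hessian
\[
\D^2(\mu^2)=2\,\D\mu\otimes\D\mu+2b(b+b'')\,e_\theta\otimes e_\theta,\qquad \D\mu=b\,e_r+b'e_\theta,
\]
is piecewise continuous, independent of $r$, and positive definite. In particular $\Omega=\{\mu<1\}$ is convex. The function $h=1-\mu^2$ vanishes on $\Gamma$, is positive elsewhere in $\overline\Omega$, and has $\D h(O)=0$. Where $\Gamma$ is orthogonal to a wall, $\partial_\nu h=0$ on that wall. Since $g^{-3}I\le\D^2g\le I$ and $\partial_\nu g=0$, we may take
\[
\phi^-=g+\delta h,\qquad\phi^+=g+Kh,
\]
with $\delta>0$ small and $K$ large.

In the case $(\beta,\sigma)=(0,\sigma_0)$ we have $\partial_\nu h\ge0$ on the wing, so $\phi^+$ still works. In $\phi^-$ we replace $h$ by
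\[
(v_{3\infty}-g)^2-v_{1\infty}^2\xi_1^2=(\phi_\infty-g)(\phi_\infty-g+2v_{1\infty}|\xi_1|)\qquad(\xi_1\le0).
\]
This function is smooth and even in $\xi_1$ and in $\xi_2$. It vanishes on $\Gamma$ and is positive elsewhere in $\overline\Omega$.
\end{proof}

Put $L=4\max_{\overline\Omega}\max\{|\D\phi^-|,|\D\phi^+|\}$. The point of the next lemma is that its bounds do not depend on the coefficients.

\begin{lemma}\label{lin}
Let $A$ be a H\"older continuous field of positive definite symmetric matrices on $M^*$. Assume that $A$ is invariant under the reflection $\theta\mapsto-\theta$, and that $A=I$ outside a compact subset of $M^*$. Then the problem
\begin{equation}\label{linear}
A:\D^2u=0\ \text{ in }M^*,\qquad u=g\ \text{ on }\Gamma
\end{equation}
has a unique solution $u\in C(\overline M)\cap C^2(M^*)$. It is even, and
\begin{equation}\label{bounds}
\phi^-\le u\le\phi^+,\qquad|\D u|\le L .
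\end{equation}
\end{lemma}

\begin{proof}
1. \emph{Existence.} The map $\zeta=r^{\pi/\omega}e^{i\pi\theta/\omega}$ takes $M$ onto a bounded plane domain and is conformal away from $O$. This domain satisfies an exterior disc condition, because $M$ is convex near each point of $\Gamma$ and the map is a smooth local diffeomorphism there. After division by the conformal factor, the equation becomes a uniformly elliptic equation in $\zeta$ with H\"older coefficients and no zeroth-order term. Near $\zeta=0$ it is Laplace's equation, so the origin is a removable singularity for continuous solutions. By (E1) there is a unique solution, and uniqueness makes it even. As $u$ is harmonic in $\zeta$ near $0$, we have $|\D u|=O(r^{\pi/\omega-1})$, which tends to $0$ at $O$.

2. \emph{Barriers.} Suppose that $u-\phi^+$ has a positive maximum, attained at $\xi_0\in\overline\Omega\setminus\Gamma$. Let $\ell$ be the affine function tangent to $\phi^+$ at $\xi_0$. By strict concavity, $u-\ell$ has a strict maximum over $\overline\Omega$ at $\xi_0$. If $\xi_0=O$, then $\ell$ is constant. If $\xi_0\ne O$ lies on a wall, then $0\le\partial_\nu\ell\le\partial_\nu u=0$ at $\xi_0$, so $\ell$ is symmetric about that wall. In every case $u-\ell$ solves the equation in a full neighbourhood of $\xi_0$ in $M$ (in the variable $\zeta$ if $\xi_0=O$) and has a strict local maximum there. This contradicts the maximum principle. Hence $u\le\phi^+$, and in the same way $u\ge\phi^-$.

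3. \emph{Gradient.} Let $\xi\in M^*$ be at a small distance $d$ from $\Gamma$, and let $Q\in\Gamma$ be a nearest point. Then $u$ is harmonic in the disc $B_d(\xi)$, and Step 2 gives $|u-g(Q)|\le2d\cdot L/4$ in that disc. By (E2), $|\D u(\xi)|\le L$.

Suppose that $m=\sup|\D u|>L$. Since $\D u\to0$ at $O$, the supremum is attained in $M^*$. At any point where it is attained, choose a unit vector $e$ with $\partial_eu=m$. Then $\partial_eu$ has a local maximum, so by (E3) it equals $m$ nearby. Thus $\{|\D u|=m\}$ is open and closed in $M^*$, and it is all of $M^*$. This contradicts the bound near $\Gamma$.
\end{proof}

\subsection{Proof of the main theorem}
We prove Theorem \ref{thmB} in three steps.

\emph{Step 1. A compact convex set.} Let $\K_0$ be the set of even functions in $C^1(M^*)$ that satisfy \eqref{bounds}. Each of them extends continuously to $\overline M$ and equals $g$ on $\Gamma$. For $\psi\in\K_0$ and an even function $\chi\in C_c^\infty(M^*)$ with $0\le\chi\le1$, put
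\[
A_\chi[\psi]=\chi\,\mathcal A(\xi,\psi,\D\psi)+(1-\chi)I .
\]
Since $\psi\ge\phi^->g$, inequality \eqref{ell} shows that on each compact subset of $M^*$ the eigenvalues of $A_\chi[\psi]$ lie between positive constants independent of $\psi$ and $\chi$.

Choose closed flat discs $B_1,B_2,\dots\subset M^*$ whose interiors cover $M^*$. By (E3) there are $\gamma_i\in(0,1)$ and $C_i$, independent of $\psi$ and $\chi$, such that every $C^2$ solution of $A_\chi[\psi]:\D^2u=0$ with $|\D u|\le L$ satisfies
\begin{equation}\label{holder}
[\D u]_{C^{\gamma_i}(B_i)}\le C_i\qquad\text{for all }i .
\end{equation}
Let $\K$ consist of the functions in $\K_0$ that satisfy \eqref{holder}. This set is convex, and by the Arzel\`a--Ascoli theorem it is compact in the Fr\'echet space $C^1(M^*)$. It contains the solution of \eqref{linear} with $A=I$.

\emph{Step 2. Existence.} Fix $\chi$. For $\psi\in\K$, the field $A_\chi[\psi]$ satisfies the hypotheses of Lemma \ref{lin}. Let $T_\chi\psi$ be the corresponding solution. By \eqref{bounds} and \eqref{holder}, $T_\chi$ maps $\K$ into itself.

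The map $T_\chi$ is continuous. Indeed, let $\psi_n\to\psi$ in $\K$. The coefficients $A_\chi[\psi_n]$ are bounded in each $C^{\gamma_i}(B_i)$, so by (E2) the sequence $T_\chi\psi_n$ is precompact in $C^2(M^*)$. Every limit point lies in $\K$ and solves \eqref{linear} with $A=A_\chi[\psi]$. By uniqueness it equals $T_\chi\psi$.

By (E4), $T_\chi$ has a fixed point $\phi_\chi\in\K$. Take a sequence $\chi_j$ that is eventually equal to $1$ on each compact subset of $M^*$. On each $B_i$, the function $\phi_{\chi_j}$ solves \eqref{eq} for all large $j$. By (E2) again, a subsequence converges in $C^2(M^*)$ to a solution $\phi\in\K$ of \eqref{eq}, and $\phi$ is smooth in $M^*$. Since $\phi\in\K$, it is Lipschitz on $\overline\Omega$, it satisfies all the boundary conditions, and $\phi\ge\phi^->g$ in $\overline\Omega\setminus\Gamma$.

\emph{Step 3. Regularity at $O$.} Near $O$ the equation is uniformly elliptic, by \eqref{ell}. Regard $\phi$ as a solution in the plane sector $-\omega<\theta<2\omega$, and put
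\[
G(s)=\sup_{0<r\le s}|\D\phi|\le L .
\]
Let $\xi_0\in\overline\Omega$ with $s=|\xi_0|>0$ small, and choose a unit vector $e$ such that $\partial_e\phi(\xi_0)=|\D\phi(\xi_0)|$. The lines containing the two walls meet at the angle $\omega\le\pi/2$, so $|e\cdot t|\le\cos(\omega/2)$ for at least one $t\in\{t_w,t_{sy}\}$. By the slip condition, $\D\phi(st)$ is parallel to $t$. Hence $\partial_e\phi(st)\le G(2s)\cos(\omega/2)$.

Apply the Harnack inequality (E3) to the nonnegative function $G(2s)-\partial_e\phi$ in $\{s/2<r<2s,\ -\omega<\theta<2\omega\}$, comparing its values at $st$ and $\xi_0$. We obtain
\[
\bigl(1-\cos(\omega/2)\bigr)G(2s)\le C\bigl(G(2s)-|\D\phi(\xi_0)|\bigr),
\]
where $C\geq1$ is independent of $s$ by scaling. As $G$ is nondecreasing, it follows that $G(s)\le\vartheta\,G(2s)$ for a fixed $\vartheta<1$. Therefore $|\D\phi(\xi)|\le C|\xi|^\kappa$ for some $\kappa>0$.

Decrease $\kappa$ so that it does not exceed the H\"older exponent given by (E3) near $O$. That estimate, on discs centred at $\xi$ with radius proportional to $|\xi|$, gives
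\[
|\D\phi(\xi)-\D\phi(\xi')|\le C|\xi-\xi'|^\kappa\qquad\text{if }|\xi-\xi'|\le\tfrac14|\xi|\sin\omega .
\]
For all other pairs of points near $O$, the same inequality follows from $|\D\phi(\xi)|\le C|\xi|^\kappa$. So $\phi$ is $C^{1,\kappa}$ up to $O$, and Theorem \ref{thmB} is proved.

Joining $\phi$ to the uniform states of Proposition \ref{pattern} gives a piecewise smooth solution of Problem A. This proves Theorem \ref{main}. \qed

\section{Further discussion: the mass flux across the Mach cones}\label{sec4}

In \cite{LY,HLY} the Rankine--Hugoniot condition on $\Gamma$ is regarded as automatic, because $\Gamma$ is characteristic, and it is not imposed in Problem A. Since $\phi$ is only known to be Lipschitz up to $\Gamma$, it is worth checking that the condition does hold in the weak sense. Our barriers make this easy.

Regard $w=\phi/g$ as a function on the unit sphere, with spherical gradient $\nabla w$. Then $c^2=w^2-1+|\nabla w|^2$. The tangential mass flux is $aF$, where $F=\nabla w/c$, and \eqref{euler} reads $\operatorname{div}F=-2w/c$. Let $d$ be the spherical distance to $\Gamma$ in $\Omega$. For the uniform state outside $\Gamma$ we have $w=1$ on $\Gamma$, so its field $F$ is the unit normal $\nabla d$ there. We must therefore show that
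\begin{equation}\label{flux}
J:=\int_\Omega\Bigl(\frac{2w}{c}\,\varphi-F\cdot\nabla\varphi\Bigr)=\int_\Gamma\varphi
\end{equation}
for every smooth $\varphi\ge0$ supported near an interior point of one of the arcs of $\Gamma$.

On the support of $\varphi$, the barriers give $C^{-1}d\le w-1\le Cd$. Hence $1/c\le Cd^{-1/2}$ is integrable, and $|F|\le1$. Let $\eta_\varepsilon=\min\{f/\varepsilon,1\}$, where $f=d$ or $f=w-1$. Integrating by parts, we find for both choices that, as $\varepsilon\to0$,
\[
\int_\Omega\varphi\,F\cdot\nabla\eta_\varepsilon\to J,\qquad\int_\Omega\varphi\,\nabla d\cdot\nabla\eta_\varepsilon\to\int_\Gamma\varphi .
\]
For $f=d$, the bound $|F|\le1$ gives $J\le\int_\Gamma\varphi$. For $f=w-1$, we use
\[
F\cdot\nabla w=c-\frac{w^2-1}{c}\ge\nabla d\cdot\nabla w-\sqrt{w^2-1}.
\]
The set $\{w<1+\varepsilon\}$ has area $O(\varepsilon)$ in the support of $\varphi$, so the last term contributes $O(\sqrt\varepsilon)$. Thus $J\ge\int_\Gamma\varphi$, and \eqref{flux} follows.

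\appendix
\section{Standard results used in the proof}\label{app}

Besides the classical maximum principle, we use the following facts.

\medskip
\noindent\textbf{(E1)} \cite[Theorem 6.13]{GT}. Consider a uniformly elliptic linear equation with bounded H\"older continuous coefficients and no zeroth-order term, in a bounded domain with an exterior sphere at each boundary point. For any continuous boundary values it has a unique solution that is $C^2$ inside and continuous up to the boundary.

\medskip
\noindent\textbf{(E2)} \cite[Theorems 2.10, 6.2 and 6.17]{GT}. A harmonic function in a plane disc of radius $d$ satisfies $|\D u|\le(2/d)\sup|u|$ at the centre. A $C^2$ solution of an elliptic equation $A:\D^2u=0$ with $A\in C^{k,\gamma}$ is locally $C^{k+2,\gamma}$. Its interior $C^{2,\gamma}$ norms are bounded in terms of $\sup|u|$, the ellipticity constants and $\|A\|_{C^{\gamma}}$.

\medskip
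\noindent\textbf{(E3)} Let $u\in C^2$ solve $A:\D^2u=0$ in a plane domain, with $\lambda I\le A\le\lambda^{-1}I$. Divide the equation by $A_{22}$ and differentiate it in $\xi_1$. This shows that $q=\partial_1u$ is a weak solution of the uniformly elliptic equation
\[
\partial_1\Bigl(\frac{A_{11}}{A_{22}}\,\partial_1q+\frac{2A_{12}}{A_{22}}\,\partial_2q\Bigr)+\partial_2^2q=0 ;
\]
see \cite[Section 13.2]{GT}. After a rotation, the same applies to $q=\text{const}\pm\partial_eu$ for any unit vector $e$. By \cite[Theorem 8.19, Corollary 8.21 and Theorem 8.24]{GT}, such a function $q$ has three properties:
\begin{itemize}
\item it is constant near any interior local maximum;
\item if $q\ge0$, then $\sup_Eq\le C\inf_Eq$ on each compact subset $E$;
\item $[q]_{C^\gamma(E)}\le C\sup|q|$ on each compact subset $E$, for some $\gamma\in(0,1)$.
\end{itemize}
The constants $C$ and $\gamma$ depend only on $\lambda$, $E$ and the domain.

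\medskip
\noindent\textbf{(E4)} (Schauder--Tychonoff theorem \cite{Tyc}.) A continuous map of a nonempty compact convex subset of a Fr\'echet space into itself has a fixed point.

\end{document}
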